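\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Disc}{\mathrm D}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Schlicht Limit Functions in non-Autonomous Iteration]
{On Schlicht Limit Functions in non-Autonomous Iteration: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The iterates of one polynomial have few limit functions on a Fatou component.
In contrast, Comerford and Staniszewski showed that a bounded sequence of
quadratic polynomials can have a bounded Fatou component on which every
Schlicht function is a limit function. We give a short proof of their theorem,
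in which the component turns out to be a round disc. By recurrence on a Siegel
disc and Mergelyan's theorem, quadratic compositions can push a univalent map
slightly in any direction. Ekeland's variational principle then shows that they
can carry it arbitrarily close to a given target. No quasiconformal surgery is
used, and all approximations take place on one fixed disc.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In non-autonomous iteration one composes a sequence of different polynomials
instead of repeating a single one. The systematic study of such compositions
goes back to Forn{\ae}ss and Sibony \cite{FS}. When the degrees and
coefficients are bounded, much of the elementary theory of Fatou and Julia sets
survives, but the classical description of limit functions does not. Comerford
and Staniszewski \cite{CS} showed that the limit functions on a single
component can include all normalized univalent functions on the unit disc. The
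purpose of this paper is to prove their theorem by a much shorter argument.

\subsection{Non-Autonomous Iteration}

A sequence of polynomials $\{P_m\}_{m=1}^\infty$ is \emph{bounded} if there are
constants $d$ and $C$ such that all degrees lie between $2$ and $d$, all
coefficients have modulus at most $C$, and all leading coefficients have
modulus at least $1/C$. Put $Q_0=\Id$ and $Q_m=P_m\circ\cdots\circ P_1$. The
\emph{Fatou set} (at time $0$) consists of the points of the Riemann sphere
near which $\{Q_m\}$ is a normal family. Its connected components are the
\emph{Fatou components} of the sequence.

\subsection{The Schlicht Class}

Write $\Disc(z,R)$ for the open disc with centre $z$ and radius $R$, and let
$\D=\Disc(0,1)$. The \emph{Schlicht class} $\calS$ consists of the univalent
functions $f:\D\to\C$ with $f(0)=0$ and $f'(0)=1$.

\subsubsection{Statement of the Main Theorem}

\begin{theorem}[Comerford and Staniszewski \cite{CS}]\label{main}
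There is a bounded sequence $\{P_m\}_{m=1}^\infty$ of quadratic polynomials
having a bounded Fatou component $V$, with $0\in V\subset\D$, such that each
$f\in\calS$ is the locally uniform limit on $V$ of some subsequence
$\{Q_{m_k}\}_{k=1}^\infty$.
\end{theorem}

Our proof gives slightly more: $V$ is a round disc $\Disc(0,r)$, and the
convergence is uniform on its closure.

We use small perturbations of the rotated copies of one quadratic polynomial
with a Siegel disc. These act by post-composition on a Banach space of
holomorphic functions on $\Disc(0,r)$. Given a function $g$ near the identity,
let $\calR$ be the closure of its orbit. There are two steps.

\begin{itemize}
\item The Perturbation Lemma (Lemma \ref{perturb}): from any point of $\calR$
near the identity one can move, to first order, in every direction while
staying in $\calR$. Perturbing a quadratic $p$ and then undoing $p$ by a high
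iterate produces a vector field with a simple pole at the critical point of
$p$. We may place this pole anywhere on the unit circle, and sums of such
fields are dense.

\item The Steering Lemma (Lemma \ref{steer}): $\calR$ contains every $f$ near
the identity. Otherwise we could take a point of $\calR$ which is almost
nearest to $f$, in Ekeland's sense, and move it towards $f$.
\end{itemize}

The theorem follows by steering the compositions into each member of a
countable family of open sets in turn. Each stage starts from the polynomial
actually produced by the previous one, so errors do not accumulate.

The same construction gives the extension to normal families proved in
\cite{CS}.

\begin{theorem}[\cite{CS}]\label{families}
Let $\Omega\subset\C$ be a domain, let $z_0\in\Omega$, and let $\calN$ be a
locally bounded family of univalent functions on $\Omega$ with no constant
limit function. Then some bounded sequence of quadratic polynomials has a
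bounded Fatou component $W$, with $z_0\in W\subset\Omega$, on which each
$f\in\calN$ is the locally uniform limit of a subsequence of the compositions.
\end{theorem}

\subsection{Related Results}

The only earlier proof of Theorem \ref{main} that we know of is the one in
\cite{CS}. It builds the polynomials by quasiconformal surgery and alternates
an approximation phase with a correction phase. Each correction is valid only
on a smaller domain, and most of the work goes into controlling these losses
with the hyperbolic metric. We use no lemma from \cite{CS}, but we take two
ideas from it. One is to exploit the iterates of the golden mean Siegel
polynomial which approximate the identity or a local inverse. The other is to
reach a univalent map through many small steps.

Approximation of arbitrary conformal germs by means of vector fields in the
closure of a pseudo-group is a theme of the work of Nakai \cite{Nak}, Belliart
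\cite{Bel} and Loray \cite{Lor}. Realizing a sum of vector fields by composing
maps near the identity is also the basic device of Anders\'en--Lempert theory
\cite{AL}. The Perturbation Lemma is in this spirit, although it needs none of
these results. A pseudo-group approach is considered in the introduction of
\cite{CS}, where it is expected to require elaborate tracking of errors and
domains.

We avoid that tracking by using Ekeland's variational principle \cite{Eke},
which descends from the work of Bishop and Phelps \cite{BP}. Using such a
principle to pass from a dense set of directions to a surjectivity statement is
a known technique in nonlinear analysis; compare Browder \cite{Bro}.

\section{Background}

\subsection{Classical Results}

Besides basic complex analysis we use three classical facts. The first is the
growth theorem, $|f(z)|\le |z|/(1-|z|)^2$ for $f\in\calS$ and $z\in\D$
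(\cite[Theorem I.1.6]{CG}). It gives $|f|\le 2$ for $|z|\le\frac12$. Cauchy's
estimate then gives $|f''|\le 64$ for $|z|\le\frac14$, and so
\begin{equation}\label{schlicht}
|f'(z)-1|\le 64|z|,\qquad f\in\calS,\quad |z|\le\tfrac14 .
\end{equation}

\begin{theorem}[Siegel \cite{Sie}]\label{siegel}
Let $\lambda=e^{2\pi i\theta}$ with $\theta=(\sqrt5-1)/2$, and let
$p(z)=\lambda z+O(z^2)$ be holomorphic near $0$. Then there is a conformal map
$\psi$, defined near $0$ and fixing $0$, with $p(\psi(w))=\psi(\lambda w)$.
\end{theorem}

\begin{theorem}[Mergelyan; see {\cite[Theorem 20.5]{Rud}}]\label{mergelyan}
Let $L\subset\C$ be compact with connected complement. Every function which is
continuous on $L$ and holomorphic in its interior is a uniform limit on $L$ of
polynomials.
\end{theorem}

\subsection{The Variational Principle}

We include the standard proof of the form we need.

\begin{lemma}[Ekeland \cite{Eke}]\label{ekeland}
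Let $\calR$ be a closed subset of a Banach space, let
$\Phi:\calR\to[0,\infty)$ be continuous, and let $g\in\calR$. Then there is
$h\in\calR$ with $\Phi(h)\le\Phi(g)$ such that
\[
\Phi(y)\ge\Phi(h)-\tfrac12\|y-h\|\qquad\text{for all } y\in\calR .
\]
\end{lemma}

\begin{proof}
For $x,y\in\calR$ write $y\preceq x$ if $\Phi(y)+\frac12\|y-x\|\le\Phi(x)$.
This relation is reflexive, transitive and closed. Put $h_0=g$ and choose
$h_{n+1}\preceq h_n$ with
$\Phi(h_{n+1})\le\inf_{y\preceq h_n}\Phi(y)+2^{-n}$. Then
$\sum\|h_{n+1}-h_n\|\le2\Phi(g)$, so $h_n$ converges to some $h\in\calR$, and
$h\preceq h_n$ for all $n$. If $y\preceq h$, then $y\preceq h_n$, whence
$\Phi(h)\le\Phi(h_{n+1})\le\Phi(y)+2^{-n}$ for all $n$. Thus
$\Phi(h)\le\Phi(y)$, which together with $y\preceq h$ forces $y=h$.
\end{proof}

\section{The Perturbation Lemma}

\subsection{Setup}

With $\lambda$ as in Theorem \ref{siegel}, define
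\[
p_{a,b}(z)=\lambda z\Bigl(1+b-\frac{az}{2}\Bigr),\qquad |a|=1,\quad |b|\le1,
\]
and put $p_a=p_{a,0}$. A \emph{word} is a composition of one or more of the
$p_{a,b}$. Every sequence drawn from these quadratics is bounded, and
\begin{equation}\label{escape}
|p_{a,b}(z)|\ge 2|z|\qquad\text{for } |z|\ge 8 .
\end{equation}
Since $p_a(z)-p_a(w)=\lambda(z-w)\bigl(1-a(z+w)/2\bigr)$, the map $p_a$ is
univalent on $\D$. We write $p_a^{-1}$ for the inverse of $p_a|_{\D}$.

Choose integers $n_k\to\infty$ with $\lambda^{n_k}\to1$. By Theorem
\ref{siegel}, the iterates $p_1^{\circ n_k}$ converge to the identity uniformly
near $0$. As $p_a(z)=a^{-1}p_1(az)$, we can fix $0<r\le\frac1{200}$ so that,
for every $|a|=1$,
\begin{equation}\label{recur}
p_a^{\circ n_k}\to\Id\qquad\text{uniformly on }\Disc(0,3r).
\end{equation}

Let $K$ be the closure of $\Disc(0,r)$. Let $X$ be the space of holomorphic
functions $h$ on $\Disc(0,r)$ such that $h(0)=0$ and $h'$ (hence also $h$)
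extends continuously to $K$. We give it the norm
\[
\|h\|=\max_K|h'| .
\]
Differentiation identifies $X$ with the disc algebra on $K$, so $X$ is a
separable Banach space. Put $B_s=\{h\in X:\|h-\Id\|<s\}$. We record four
elementary facts.

\begin{enumerate}
\item[(a)] The restriction to $K$ of any $f\in\calS$ lies in $B_{1/3}$. This
follows from \eqref{schlicht}, since $64r<\frac13$.

\item[(b)] If $h\in B_1$, then $h'$ has no zero on $K$, $h$ is injective on
$K$, and $h(K)\subset\Disc(0,2r)$. Indeed $|h'-1|<1$, and integrating along a
segment gives $|h(z)-h(w)-(z-w)|<|z-w|$ for distinct $z,w\in K$.

\item[(c)] If $h\in X$ and $U$ is an open set containing $h(K)$, there is a
constant $C=C(h,U)$ with $\|\varphi\circ h\|\le C\sup_U|\varphi|$ for all
holomorphic $\varphi$ on $U$ which fix $0$. This is the chain rule combined
with Cauchy's estimate.

\item[(d)] Each map $h\mapsto p_{a,b}\circ h$ is continuous on $X$, since
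$(p_{a,b}\circ h)'=\lambda(1+b-ah)h'$ and $\max_K|h|\le r\|h\|$.
\end{enumerate}

Call a set $\calR\subset X$ \emph{invariant} if $Q\circ h\in\calR$ for every
$h\in\calR$ and every word $Q$. The next lemma shows that a closed invariant
set is also preserved by certain maps close to the identity.

\begin{lemma}\label{elementary}
Let $|a|=1$. There is $b_0>0$ such that $E_{a,b}(z)=p_a^{-1}(p_{a,b}(z))$ is a
bounded holomorphic function of $(b,z)$ for $|b|<b_0$, $|z|<2r$, with the
following properties.
\begin{enumerate}
\item[(1)] $E_{a,b}(z)=z+\dfrac{bz}{1-az}+O(|b|^2)$ as $b\to0$, uniformly on
$\Disc(0,2r)$.
\item[(2)] If $\calR$ is closed and invariant, $h\in\calR$ and
$h(K)\subset\Disc(0,2r)$, then $E_{a,b}\circ h\in\calR$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $p_a(\Disc(0,2r))$ is relatively compact in the open set
$p_a(\Disc(0,3r))$, and $p_{a,b}(z)=p_a(z)+\lambda bz$. So for small $|b|$ the
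map $E_{a,b}$ sends $\Disc(0,2r)$ into $\Disc(0,3r)$, fixes $0$, and is
holomorphic in $(b,z)$. At $b=0$ it is the identity, and its $b$-derivative
there is $\lambda z/p_a'(z)=z/(1-az)$. This gives (1). By \eqref{recur},
\[
p_a^{\circ(n_k-1)}\circ p_{a,b}=p_a^{\circ n_k}\circ E_{a,b}
\longrightarrow E_{a,b}\qquad\text{uniformly on }\Disc(0,2r).
\]
The left-hand side is a word, so (2) follows from (c).
\end{proof}

\subsection{Statement and Proof of the Perturbation Lemma}

\begin{lemma}[The Perturbation Lemma]\label{perturb}
Let $\calR\subset X$ be closed and invariant, and let $h\in\calR\cap B_1$,
$u\in X$ and $\eps>0$. Then for all sufficiently small $t>0$ there is
$h_t\in\calR$ with
\[
\|h_t-h-tu\|\le\eps t .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} Choice of a vector field.

By (b), $h(K)$ is the closure of the Jordan domain $h(\Disc(0,r))$, and
$w=(u'/h')\circ h^{-1}$ is continuous on $h(K)$ and holomorphic in its
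interior. For a polynomial $q$ with $q(0)=0$ we have
$(q\circ h-u)'=\bigl((q'-w)\circ h\bigr)h'$. Applying Theorem \ref{mergelyan}
to $w$, we may therefore choose $q$ with $\|q\circ h-u\|<\eps/2$.

As $N\to\infty$, the function $v(z)=q(z)/(1-z^N)$ tends to $q$ uniformly on
$\Disc(0,2r)$. By (c), we can fix $N>\deg q$ so large that
\begin{equation}\label{field}
\|v\circ h-u\|<\eps/2 .
\end{equation}
Let $a_1,\dots,a_N$ be the $N$th roots of unity. Expanding $v(z)/z$ in partial
fractions gives constants $c_j\in\C$ with
\[
v(z)=\sum_{j=1}^N\frac{c_jz}{1-a_jz}.
\]

\textbf{Step 2:} Moving along the vector field.

Choose $r'<2r$ with $h(K)\subset\Disc(0,r')$, and put
\[
F_t=E_{a_N,tc_N}\circ\cdots\circ E_{a_1,tc_1}.
\]
Here $N$ is fixed, and each factor moves points of $\Disc(0,2r)$ by $O(|t|)$.
So for small complex $t$, all the partial compositions are defined on
$\Disc(0,r')$ and map it into $\Disc(0,2r)$. Applying Lemma
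\ref{elementary}(2) $N$ times shows that $h_t=F_t\circ h$ lies in $\calR$.

The function $F_t(z)$ is bounded and holomorphic in $(t,z)$, and $F_0=\Id$. By
the chain rule and Lemma \ref{elementary}(1), its $t$-derivative at $t=0$ is
$v(z)$. Hence $F_t-\Id-tv=O(|t|^2)$ uniformly on $\Disc(0,r')$, and (c) gives
\[
\|h_t-h-t\,v\circ h\|=O(|t|^2).
\]
Together with \eqref{field}, this proves the lemma.
\end{proof}

\section{The Steering Lemma}

\begin{lemma}[The Steering Lemma]\label{steer}
Let $g\in B_{1/3}$ and let $O\subset B_{1/3}$ be open and non-empty. Then there
is a word $Q$ with $Q\circ g\in O$.
\end{lemma}

\begin{proof}
Let $\calR$ be the closure in $X$ of $\{Q\circ g: Q\text{ is a word}\}$. It is
invariant by (d), and it contains $g=\lim p_1^{\circ n_k}\circ g$ by
\eqref{recur}, (b) and (c). Pick $f\in O$. It is enough to show that
$f\in\calR$.

Lemma \ref{ekeland}, with $\Phi(y)=\|y-f\|$, gives $h\in\calR$ such that
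$\delta=\|h-f\|$ satisfies $\delta\le\|g-f\|<\frac23$ and
\begin{equation}\label{nearest}
\|y-f\|\ge\delta-\tfrac12\|y-h\|\qquad\text{for all }y\in\calR .
\end{equation}
In particular $\|h-\Id\|<\frac23+\frac13$, so $h\in B_1$.

Suppose that $\delta>0$. Apply Lemma \ref{perturb} with $u=f-h$ and
$\eps=\delta/4$. For small $t\in(0,1)$ we obtain $h_t\in\calR$ with
\[
\|h_t-f\|\le(1-t)\delta+\tfrac14t\delta=\delta-\tfrac34t\delta,
\qquad
\|h_t-h\|\le\tfrac54t\delta .
\]
The second inequality and \eqref{nearest} give
$\|h_t-f\|\ge\delta-\frac58t\delta$, contradicting the first. Hence $\delta=0$
and $f=h\in\calR$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1:} The sequence.

Let $O_1,O_2,\dots$ be a base of non-empty open sets for $B_{1/3}$. Start with
$m_0=0$ and $Q_0=\Id\in B_{1/3}$. Suppose that $P_1,\dots,P_{m_{j-1}}$ have
been chosen with $Q_{m_{j-1}}\in B_{1/3}$. Apply Lemma \ref{steer} with
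$g=Q_{m_{j-1}}$ and $O=O_j$, and append the factors of the resulting word to
the sequence. This gives $m_j>m_{j-1}$ with $Q_{m_j}\in O_j\subset B_{1/3}$, so
the induction continues.

Every $P_m$ is one of the $p_{a,b}$, so $\{P_m\}$ is a bounded sequence of
quadratic polynomials. Since $B_{1/3}$ has no isolated points, each of its
non-empty open subsets contains $O_j$ for infinitely many $j$. Consequently
\begin{equation}\label{universal}
\text{every $f\in B_{1/3}$ is the uniform limit on $K$ of a subsequence of
$\{Q_m\}$.}
\end{equation}
By (a), this applies to every $f\in\calS$. It remains to show that $\Disc(0,r)$
is a Fatou component.

\textbf{Step 2:} The Fatou component.

By (b), $|Q_{m_j}|<2r$ on $K$ for all $j$. So no point of $K$ escapes to
infinity, and \eqref{escape} implies that $|Q_m|<8$ on $K$ for all $m$. By
Montel's theorem, $\Disc(0,r)$ lies in a Fatou component $V$.

If $V\ne\Disc(0,r)$, then $V$, being connected, contains a point $\zeta$ with
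$|\zeta|=r$. Define $f\in X$ by
\[
f'(z)=1+\tfrac15\sqrt{1-z/\zeta},
\]
using the principal square root. Then $\|f-\Id\|=\sqrt2/5<\frac13$. By
\eqref{universal} and normality at $\zeta$, some subsequence of $\{Q_m\}$
converges both to $f$ on $K$ and to a meromorphic function $G$ on a disc about
$\zeta$. By the identity principle, $25(G'(z)-1)^2=1-z/\zeta$ on that disc.
This is impossible, because the square of a meromorphic function has no simple
zero. Hence $V=\Disc(0,r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
Choose $s>0$ with $\Disc(z_0,s)\subset\Omega$, and put $A_0(w)=z_0+sw$. For
$f\in\calN$ we can write $f\circ A_0=A_f\circ g_f$ on $\D$, where $g_f\in\calS$
and $A_f(w)=f(z_0)+sf'(z_0)w$. The numbers $|f(z_0)|$ and $|f'(z_0)|$ are
bounded above on $\calN$. Also $|f'(z_0)|$ is bounded away from $0$, since
$\calN$ is normal and its limit functions are univalent by Hurwitz's theorem.
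So $A_0$ and all the $A_f$ lie in a compact set $\calA$ of invertible affine
maps.

Take a countable base of non-empty open sets $O_j\times O_j'$ for
$B_{1/3}\times\calA$, and run the preceding proof with these $O_j$. For
$m_{j-1}<m\le m_j$ pick $A_m\in O_j'$. The quadratics
$\tilde P_m=A_m\circ P_m\circ A_{m-1}^{-1}$ form a bounded sequence, whose
compositions are $\tilde Q_m=A_m\circ Q_m\circ A_0^{-1}$. As $\calA$ is
compact, $\{\tilde Q_m\}$ is normal near $A_0(z)$ exactly when $\{Q_m\}$ is
normal near $z$. Thus $W=A_0(V)=\Disc(z_0,sr)$ is a Fatou component. Given
$f\in\calN$, a subsequence of the pairs $(Q_{m_j},A_{m_j})$ converges to
$(g_f,A_f)$. Along it, $\tilde Q_{m_j}$ converges uniformly on $W$ to
$A_f\circ g_f\circ A_0^{-1}=f$.
\end{proof}

\end{document}
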